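\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\mus}{\mu_{\mathrm s}}
\newcommand{\nus}{\nu_{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[The nonlinear variational wave equation]{Regularity and energy
concentration for the conservative semigroup of the nonlinear variational
wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holden and Raynaud constructed a semigroup of conservative solutions of
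$u_{tt}-c(u)(c(u)u_x)_x=0$ in which the energy is a measure. We determine how
the singular part of this measure evolves, for arbitrary data. When $c$ is
analytic, as it is for nematic liquid crystals, a family of characteristics of
positive measure that has focused and spread out never focuses again. We deduce
that every orbit is continuous in $H^1\times L^2$ outside a countable set of
times, that the energy of $u$ has locally bounded variation, and that $u$ itself
conserves energy and momentum up to measures carried by countably many straight
lines. The first two conclusions fail for some $c\in C^\infty$. Without
analyticity we prove that energy concentrates on $\{c'(u)\neq0\}$ at only
countably many times, and that at almost every time $u$ has the optimal H\"older
exponent $2/3$ on this set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the nonlinear variational wave (NVW) equation
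\begin{equation}\label{eq:nvw}
 u_{tt}-c(u)(c(u)u_x)_x=0,\qquad (t,x)\in\R^2 .
\end{equation}
It goes back to Saxton \cite{Sax}. In his model $u$ is the angle of the director
in a nematic liquid crystal, and
\begin{equation}\label{eq:lc}
 c^2(u)=A\cos^2u+B\sin^2u,\qquad A,B>0,\quad A\neq B .
\end{equation}
Our standing assumption is that\footnote{The paper \cite{HR} asks for
$c\in C^1$, but its contraction argument uses the Lipschitz continuity of $c'$.}
\begin{equation}\label{eq:c}
 \kappa^{-1}\le c\le\kappa,\qquad c'\text{ is locally Lipschitz}.
\end{equation}

The derivatives of a smooth solution may blow up \cite{GHZ}. Bressan and Zheng
\cite{BZ} continued the solution conservatively beyond that time, and Holden and
Raynaud \cite{HR} organized these solutions into a semigroup. To recall their
theorem, put
\[
 R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x .
\]
Let $\D$ be the set of all $(u,R,S,\mu,\nu)$ such that $u,R,S\in L^2(\R)$,
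$2c(u)u_x=R-S$, and $\mu,\nu$ are finite positive measures of the form
\[
 \mu=\tfrac14R^2\,dx+\mus,\qquad \nu=\tfrac14S^2\,dx+\nus,
\]
with $\mus,\nus$ singular. By \cite[Theorems 7.9 and 7.10]{HR} there is a
semigroup $\bar S_t$ on $\D$, defined also for $t<0$, along whose orbits $u$
solves \eqref{eq:nvw} weakly and
\begin{equation}\label{eq:laws}
 (\mu+\nu)_t-(c(\mu-\nu))_x=0,\qquad
 \Big(\frac{\mu-\nu}{c}\Big)_t-(\mu+\nu)_x=0 .
\end{equation}
The total energy $E=(\mu+\nu)(\R)$ is constant, and for almost every $t$ the
measures $\mus(t)$ and $\nus(t)$ are carried by $\{c'(u)=0\}$. In this paper a
\emph{solution} of \eqref{eq:nvw} is an orbit of $\bar S_t$.

The laws \eqref{eq:laws} concern the measures. They say little about the energy
of the function $u$ and the set of times at which some of it is missing,
\[
 \E(t)=\frac14\int_\R(R^2+S^2)(t,x)\,dx,\qquad \T=\{t\in\R\mid\E(t)<E\}.
\]
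If $c'$ has no zero, then $\T$ is a null set. For the speed \eqref{eq:lc},
however, $\T$ may contain intervals: a Dirac mass can travel through a region in
which $u$ equals a critical point of $c$, see \cite[Section 8.2]{HR} and Galtung
and Grunert \cite{GG}. Accordingly, the known continuity of
$t\mapsto(u_t,u_x)$ for general data is in $L^p_{\rm loc}$ with $p<2$ \cite{BZ},
and not in the energy space.

Later work has established uniqueness \cite{BCZ} and Lipschitz stability
\cite{BC2} of conservative solutions. For generic smooth data they are piecewise
smooth \cite{BC1}, with cusps of order $2/3$ along curves \cite{BHY}. For the
Hunter--Saxton equation, whose characteristics are explicit, Gao, Liu and Wong
\cite{GLW} showed that the energy is singular at only countably many times; see
\cite{Jam} for related results on the Camassa--Holm equation. We know of no
description of this kind for \eqref{eq:nvw}.

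Our main result, stated with formulas as Theorem \ref{th:main}, supplies one. It
covers \eqref{eq:lc} and puts no restriction on the data.

\begin{theorem*}
Let $c$ be real analytic and nonconstant. Every solution has the following
properties.
\begin{enumerate}
\item[(i)] The function $\E$ has locally bounded variation, and
$t\mapsto(u,u_t)(t)\in H^1\times L^2$ is continuous at all but countably many
times.
\item[(ii)] There are countably many characteristic parallelograms, possibly
degenerate or unbounded, on each of which $u$ equals a critical point of $c$.
Outside a countable set of times, $\mus$ and $\nus$ are carried by these
parallelograms and move through them by translation.
\item[(iii)] The laws \eqref{eq:laws} hold with $R^2,S^2$ in place of $\mu,\nu$,
up to Radon measures carried by the boundaries of the parallelograms.
\item[(iv)] The set $\T$ is the union of an open set and a countable set.
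\end{enumerate}
\end{theorem*}

Thus the mechanism seen in \cite{HR,GG} is the only way in which energy can stay
concentrated. For general wave speeds we have the following (Theorem
\ref{th:general}).

\begin{theorem*}
Assume only \eqref{eq:c}. For all but countably many $t$, the measures $\mus(t)$
and $\nus(t)$ are carried by $\{c'(u)=0\}$. On the open set $\{c'(u)\ne0\}$ the
functions $R$ and $S$ are locally in weak $L^3$, and for almost every $t$ the
function $u(t,\cdot)$ is locally H\"older continuous there with exponent $2/3$.
\end{theorem*}

The cusps of \cite[Theorem 3]{BHY} show that the exponents $3$ and $2/3$ are
optimal. Local $L^p$ bounds with $p<3$ were known for solutions obtained by
compactness methods when $c$ is monotone, see \cite{ZZ} and
\cite[Appendix A]{HKR}.

The conclusions about the exceptional times are sharp too. Within any bounded
time interval, every countable set occurs as $\T$ if $c'(0)\neq0$, and every set
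allowed by (iv) occurs for the speed \eqref{eq:lc} (Theorem \ref{th:times}). One
would like (i) to hold for all smooth $c$, but this is false: for a suitable
$c\in C^\infty$ an orbit can be discontinuous in $H^1\times L^2$ on a set of
times of positive measure (Theorem \ref{th:smooth}).

We now explain the proof of the main theorem. Singular energy at time $\tau$
corresponds to a family of characteristics of positive measure that focuses at
that time. Suppose that one family focuses at two times. The data have no
smoothness, and the family need not contain an interval of characteristics.
Nevertheless the focusing condition can be differentiated any number of times
along the family, because its derivatives are computed by an analytic ordinary
differential equation in a Banach space. Analytic continuation then produces a
pencil of characteristics of infinite energy that joins two points. The pencil
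sweeps out a bounded area, so it accumulates on a curve along which $c'(u)=0$,
and this forces the whole pencil to be trivial.

Section \ref{sec:system} recalls the construction of \cite{HR}, and Section
\ref{sec:general} treats general wave speeds. The argument just described
occupies Section \ref{sec:once}. The main theorem is proved in Section
\ref{sec:back}, and Section \ref{sec:ex} contains the examples.

\section{The system in characteristic variables}\label{sec:system}

\subsection{Representation of the solutions}
Fix a solution and set
\[
 \gamma=\frac{c'}{4c},\qquad \Lambda=2\kappa E .
\]
In \cite{HR} the solution is represented by functions $t,x,U,J,K$ of
$(X,Y)\in\R^2$. We reverse the sign of $Y$ and write $k=2K$ and $Z=(t,U,k)$.
Vertical lines are backward characteristics, and we call $X$ their \emph{label}.
Horizontal lines are forward characteristics. We use the following facts from
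\cite[Sections 4--7]{HR}, in which $c$ and $\gamma$ are evaluated at $U$.

\smallskip
(P1) The function $Z$ is locally Lipschitz. For almost every $X$ the derivative
$Z_X$ is Lipschitz in $Y$, and for almost every $Y$ the derivative $Z_Y$ is
Lipschitz in $X$, with locally uniform bounds. With these representatives, $Z$ is
the integral of $Z_X$ on every horizontal line and of $Z_Y$ on every vertical
line. We have
\begin{equation}\label{eq:sys}
\begin{aligned}
 t_{XY}&=-2\gamma\,(U_Xt_Y+U_Yt_X),\\
 U_{XY}&=-\gamma\,(t_Xk_Y+k_Xt_Y+2U_XU_Y),\\
 k_{XY}&=-2\gamma\,(U_Xk_Y+U_Yk_X),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:null}
 t_X,t_Y,k_X,k_Y\ge0,\qquad t_Xk_X=U_X^2,\qquad t_Yk_Y=U_Y^2 .
\end{equation}
The sums $t_X+k_X$ and $t_Y+k_Y$ are locally bounded away from zero.

\smallskip
(P2) The map $(t,x)\colon\R^2\to\R^2$ is proper and onto, $u(t,x)=U$, and
\[
 x_X=ct_X,\quad x_Y=-ct_Y,\quad 2J_X=ck_X,\quad 2J_Y=-ck_Y,\quad 0\le J\le E .
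\]

\smallskip
(P3) Let $Y_\tau(X)=\min\{Y\mid t(X,Y)=\tau\}$, which is nonincreasing in $X$.
The function $y_\tau(X)=x(X,Y_\tau(X))$ is Lipschitz, and
\[
 y_\tau'=2ct_X,\qquad \mu(\tau)=(y_\tau)_\#(J_X\,dX),\qquad
 R(\tau)\,dx=(y_\tau)_\#(2cU_X\,dX),
\]
where the right-hand sides are evaluated at $(X,Y_\tau(X))$. The corresponding
formulas with $X$ and $Y$ exchanged give $\nu$ and $S$.

\smallskip
(P4) A function $Z$ that satisfies (P1) on a compact rectangle is, up to
relabeling and an additive constant in $k$, part of the representation of a
solution. (Prolong the left and bottom sides to an unbounded data curve by two
arcs on which $t$ is constant and $U$ eventually vanishes, and apply
\cite[Lemma 4.10, Theorem 4.15, Lemmas 5.3 and 7.8]{HR}.)

\smallskip
Note that (P1) is invariant under the exchange $X\leftrightarrow Y$, and also
under $t\leftrightarrow k$. By the first symmetry it is enough to give proofs for
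$\mu$ and $R$. The second one will be needed in Section \ref{sec:back}.

\begin{definition}
The set of labels that \emph{focus} at time $\tau$ is
\[
 C_\tau=\{X\in\R\mid t_X(X,Y_\tau(X))=0\}.
\]
\end{definition}

The set $y_\tau(C_\tau)$ is null, and $y_\tau'>0$ almost everywhere outside
$C_\tau$. Hence
\begin{equation}\label{eq:sing}
 \mus(\tau)=(y_\tau)_\#(\mathbf 1_{C_\tau}J_X\,dX),\qquad
 R(\tau,y_\tau)=U_X/t_X\quad\text{a.e. outside }C_\tau .
\end{equation}

\subsection{A priori estimates}
By (P2), $k$ increases by at most $\Lambda$ along any horizontal or vertical
line. By \eqref{eq:null}, increments along such a line satisfy
\begin{equation}\label{eq:holder}
 \Big(\int|dU|\Big)^2\le\Delta t\,\Delta k\le\Lambda\,\Delta t .
\end{equation}
In particular $M_T=\sup_{|t|\le T}|\gamma(u)|$ is finite.

For almost every $X$ we can write $Z_X=(a^2,ab,b^2)$, where $(a,b)\neq(0,0)$ and
\begin{equation}\label{eq:ab}
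 a_Y=-\gamma\,(U_Ya+t_Yb),\qquad b_Y=-\gamma\,(k_Ya+U_Yb).
\end{equation}
Indeed, choose such a pair at one point of the vertical line and solve
\eqref{eq:ab}. Then $(a^2,ab,b^2)$ and $Z_X$ solve the same linear system
\eqref{eq:sys}. (Square roots of Lagrangian densities are familiar from the
Hunter--Saxton equation \cite{Len}.) The pair $(\alpha,\beta)=c^{1/4}(a,b)$
satisfies
\begin{equation}\label{eq:albe}
 \alpha_Y=-\gamma\beta\,t_Y,\qquad \beta_Y=-\gamma\alpha\,k_Y .
\end{equation}
Thus $\alpha$, like $U$, is a continuous function of time along the
characteristic, and $X\in C_\tau$ exactly when $\alpha$ vanishes at time $\tau$.

\begin{lemma}\label{lem:ode}
Consider a vertical segment on which $|\gamma|\le M$ and $t$ varies by at most
$h$, where $8M^2\Lambda h\le1$. Let $(\alpha_0,\beta_0)$ be the value of
$(\alpha,\beta)$ at one of its points.
\begin{enumerate}
\item[(i)] If $8M\Lambda|\alpha_0|\le|\beta_0|$, then
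$|\beta-\beta_0|\le|\beta_0|/3$ on the segment.
\item[(ii)] If $8Mh|\beta_0|\le|\alpha_0|$, then
$|\alpha-\alpha_0|\le|\alpha_0|/3$ on the segment.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), \eqref{eq:albe} shows that $d=\sup|\beta-\beta_0|$ satisfies
\[
 d\le M\Lambda\big(|\alpha_0|+Mh(|\beta_0|+d)\big)\le\tfrac14|\beta_0|+\tfrac18d .
\]
Case (ii) is symmetric.
\end{proof}

The next lemma is a form of the wave interaction estimate of \cite{BZ,BCZ}.

\begin{lemma}\label{lem:rho}
For $T>0$ there is a function $\rho_T(X)$ that bounds both the supremum and the
variation of $J_X(X,\cdot)$ on $\{Y\mid|t(X,Y)|\le T\}$ and satisfies
\[
 \int_\R\rho_T\,dX\le C(\kappa)\,E\,\big(1+M_T\sqrt{ET}\big).
\]
\end{lemma}

\begin{proof}
Take $\rho_T(X)=J_X(X,Y_0(X))+\int_{|t|\le T}|J_{XY}|\,dY$. The first term has
integral at most $E$. By \eqref{eq:sys} and (P2),
$J_{XY}=\gamma c\,(k_XU_Y-k_YU_X)$. On any rectangle,
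\[
 \iint ck_Xk_Y=\iint(J_Xk_Y-J_Yk_X)=\oint J\,dk\le2E\Lambda,
\]
while (P3) gives
\[
 \iint_{|t|\le T}k_Xt_Y=\int_{-T}^T\!\int_\R k_X(X,Y_\tau(X))\,dX\,d\tau\le2T\Lambda .
\]
Since $k_X|U_Y|=(k_Xk_Y)^{1/2}(k_Xt_Y)^{1/2}$, the Cauchy--Schwarz inequality
bounds the integral of $k_X|U_Y|$ by $C(\kappa)E\sqrt{ET}$. The same holds for
$k_Y|U_X|$.
\end{proof}

\begin{lemma}\label{lem:cont}
The map $t\mapsto(u,u_t)(t)\in H^1\times L^2$ is continuous at $\tau$ if and only
if $\E$ is continuous at $\tau$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R)$ and $\psi=2cU_X\phi(x)$. By (P3),
\[
 \Big|\int(R(\tau')-R(\tau))\phi\,dx\Big|\le\iint_{|t-\tau|\le|\tau'-\tau|}|\psi_Y| .
\]
Since $(t,x)$ is proper, the right-hand side tends to $\iint_{t=\tau}|\psi_Y|$ as
$\tau'\to\tau$. Almost everywhere on $\{t=\tau\}$ we have $t_X=t_Y=0$, hence
$U_X=U_Y=U_{XY}=0$ and $\psi_Y=0$. So $R$ and $S$ are weakly continuous in $L^2$,
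and $(R,S)$ is strongly continuous exactly where $\E$ is continuous. Finally, $u$
is a continuous function, and it is Lipschitz in time with values in $L^2$.
\end{proof}

\begin{lemma}\label{lem:goursat}
Let $\gamma(v)=0$. If $U=v$ on a horizontal and on a vertical segment with a
common point, then $U=v$ on the rectangle that they span.
\end{lemma}

\begin{proof}
On this rectangle $U-v$ is the double integral of $U_{XY}$ from the common point.
Locally $|U_{XY}|\le C|U-v|$ by \eqref{eq:sys}, and Gronwall's inequality
applies.
\end{proof}

\section{Regularity away from the critical points of $c$}\label{sec:general}

A characteristic on which $|R|$ is large and $c'(u)\ne0$ must focus at a nearby
time. This Riccati mechanism underlies the breaking criteria of \cite{GHZ,GG}. We
combine it with Lemma \ref{lem:rho} to count the energy involved. We write
$L^{p,\infty}$ for weak $L^p$.

\begin{theorem}\label{th:general}
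Assume \eqref{eq:c}. For $g,T>0$ let $G=\{(t,x)\mid|t|\le T,\ |\gamma(u)|\ge g\}$,
and let $G_t$ be its section at time $t$.
\begin{enumerate}
\item[(i)] For all but countably many $t\in\R$, the measures $\mus(t)$ and
$\nus(t)$ are carried by $\{c'(u)=0\}$.
\item[(ii)] We have $R,S\in L^{3,\infty}(G)$.
\item[(iii)] Let $2<p\le3$. Then $R(t),S(t)\in L^{p,\infty}(G_t)$ for all $t$
outside a set of zero $(p-2)$-dimensional Hausdorff measure. In particular, for
almost every $t$, $u(t,\cdot)$ is locally $C^{2/3}$ on $\{c'(u)\ne0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We find a finite measure $\pi$ on $\R$ and a number $\lambda_0$
such that, for $|\tau|\le T$ and $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:tail}
 \mus(\tau)(G_\tau)+\frac14\int_{G_\tau\cap\{|R|\ge\lambda\}}R^2\,dx
 \le\pi\Big(\Big[\tau-\frac3{g\lambda},\,\tau+\frac3{g\lambda}\Big]\Big).
\end{equation}
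Let $M=M_{T+1}$. Divide $[-T,T]$ into closed intervals $I$ of length $h\le1$, and
let $I^*$ be the concentric interval of length $3h$. By \eqref{eq:holder} we can
take $h$ so small that $24M^2\Lambda h\le1$ and that $\gamma(U)$ oscillates by at
most $g/2$ along any characteristic during $I^*$. For a label that focuses during
$I^*$, let $\sigma_I(X)$ be the first time in $I^*$ at which it does. Set
\[
 \pi=\sum_I(\sigma_I)_\#(\rho_{T+1}\,dX),\qquad
 \lambda_0=\max\{8M\Lambda,\,3/(gh)\}.
\]
Let $\tau\in I$. By \eqref{eq:sing}, the left-hand side of \eqref{eq:tail} is the
integral of $J_X$ over the labels whose values at time $\tau$ satisfy
$|\gamma|\ge g$ and $\lambda|\alpha_0|\le|\beta_0|$. For such a label, Lemma
\ref{lem:ode}(i) shows that during $I^*$ the product $\gamma\beta$ has a fixed
sign and $|\gamma\beta|\ge g|\beta_0|/3$. By \eqref{eq:albe}, $\alpha$ vanishes
at exactly one time in $I^*$, and $|\sigma_I(X)-\tau|\le3/(g\lambda)$. As
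$J_X\le\rho_{T+1}$, this proves \eqref{eq:tail}.

\textbf{Step 2.} Letting $\lambda\to\infty$ gives
$\mus(\tau)(G_\tau)\le\pi(\{\tau\})$. Taking $g=1/n$ and $T=n$ for all $n$, we
obtain (i). Integration of \eqref{eq:tail} in $\tau$ gives
$\lambda^3\meas(G\cap\{|R|\ge\lambda\})\le24\pi(\R)/g$, and the range
$\lambda<\lambda_0$ is covered by the $L^2$ bound. This is (ii). Outside a set of
zero $(p-2)$-dimensional measure we have $\pi([\tau-r,\tau+r])=O(r^{p-2})$ as
$r\to0$, see \cite[Theorem 2.56]{AFP}. For such $\tau$, \eqref{eq:tail} gives
$R(\tau)\in L^{p,\infty}(G_\tau)$. Finally, the integral of a function in
$L^{3,\infty}$ over an interval of length $r$ is $O(r^{2/3})$.
\end{proof}

\section{Characteristics focus only once}\label{sec:once}

\subsection{An auxiliary flow}
We regard \eqref{eq:sys} as an evolution in $X$, with the boundary condition that
all characteristics issue from one point.

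\begin{definition}\label{def:flow}
Let $L=[l_0,l_1]$ and $\B=\R\times L^1(L;\R^3)$. For
$\omega=(v,\theta_1,\theta_2,\theta_3)\in\B$ put $U(Y)=v+\int_{l_0}^Y\theta_2$,
and let $(a,b)$ solve
\begin{equation}\label{eq:abflow}
 a_Y=-\gamma(U)(\theta_2a+\theta_1b),\quad
 b_Y=-\gamma(U)(\theta_3a+\theta_2b),\quad (a,b)(l_0)=(0,1).
\end{equation}
Define
\[
 V(\omega)=\big(0,(a^2)_Y,(ab)_Y,(b^2)_Y\big)\in\B,\qquad F(\omega)=a(l_1),
\]
and let $\Phi_s$ be the local flow of $V$. We call $\omega$ \emph{null} if
$\theta_1,\theta_3\ge0$ and $\theta_1\theta_3=\theta_2^2$.
\end{definition}

By Gronwall's inequality $V$ is Lipschitz on bounded sets. So the flow is well
defined, and an orbit exists as long as it stays bounded. Along an orbit
$U_s=ab$, and a direct computation from \eqref{eq:abflow} gives
\begin{equation}\label{eq:closed}
 (c\theta_1)_s=-(ca^2)_Y,\qquad (c\theta_3)_s=-(cb^2)_Y .
\end{equation}
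Null states remain null. Indeed, for fixed $Y$ the equation for $\theta$ is
linear once $U,a,b$ are known, and it is solved by $(p^2,pq,q^2)$ whenever
$(p,q)_s=-\gamma\,(aq+bp)\,(a,b)$.

\emph{In the rest of this section and in Section \ref{sec:back}, $c$ is real
analytic and nonconstant.} Then $\omega\mapsto\gamma(U)\in C(L)$ extends
holomorphically to a complex neighborhood of each point of $\B$. The solution of
a linear differential equation is an entire function of its $L^1$ coefficients.
Hence $V$ and $F$ are analytic, and so is $s\mapsto F(\Phi_s\omega)$. Its
derivatives at $s=0$ are $F_n(\omega)$, where
\[
 F_0=F,\qquad F_{n+1}(\omega)=DF_n(\omega)V(\omega).
\]

\begin{lemma}\label{lem:pad}
Suppose that $\theta_1=\theta_2=0$ outside $I=[y_0,y_1]\subset L$. Then the order
of vanishing of $F(\Phi_s\omega)$ at $s=0$ does not depend on the values of
$\theta_3$ outside $I$.
\end{lemma}

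\begin{proof}
For each $y$, the evolution on $[l_0,y]$ depends only on the data on $[l_0,y]$.
On $[l_0,y_0]$ it is stationary, with $U=v$ and $(a,b)=(0,1)$. Therefore
$g(s)=a(s,y_1)$ does not depend on $\theta_3$ outside $I$. Let
$e(s)=\int_{y_1}^{l_1}(|\theta_1|+|\theta_2|)\,dY$, so that $e(0)=0$. For small
$s$, \eqref{eq:abflow} gives $|a-g|\le Ce$ on $[y_1,l_1]$. In the equations for
$\theta_1$ and $\theta_2$, the function $\theta_3$ occurs only in the term
$\gamma a^2\theta_3$. Hence $|e'|\le C(e+|g|)$, and
\[
 |F(\Phi_s\omega)-g(s)|\le Ce(s)\le C\Big|\int_0^s|g|\Big| .
\]
So $F(\Phi_s\omega)$ and $g(s)$ vanish to the same order.
\end{proof}

\subsection{A Liouville property}

\begin{lemma}\label{lem:liouville}
If $\omega$ is null and $F_n(\omega)=0$ for all $n$, then $U$ is constant and
$a=0$ on $L$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the orbit is global and bounded. By analyticity,
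$a(s,l_1)=0$ on the whole interval of existence. Hence the end values
$v=U(s,l_0)$ and $v_1=U(s,l_1)$ do not depend on $s$. By \eqref{eq:closed},
neither do $h=\int_L\theta_1$ and $\int_Lc\theta_1$, and
\[
 \frac d{ds}\int_L(c+c(v_1))\,\theta_3\,dY
 =\big[(c(v_1)-c)\,b^2\big]_{l_0}^{l_1}=c(v)-c(v_1).
\]
Since the states are null, $\|\theta\|_{L^1}$ stays bounded on bounded intervals,
and the orbit exists for all $s\in\R$. The last integral is then a nonnegative
affine function on $\R$, so it is constant. Thus $\int_L\theta_3\le\Lambda_1$ for
all $s$, with some constant $\Lambda_1$.

If $h=0$, then $\theta_1=\theta_2=0$ and we are done. Let $h>0$. For each $s$ we
regard $U$ and $\alpha=c^{1/4}a$ as functions of
$\tau=\int_{l_0}^Y\theta_1\in[0,h]$. As in \eqref{eq:holder}, the functions $U$
are uniformly bounded and uniformly H\"older continuous in $\tau$. The equations
\eqref{eq:albe} hold with $\theta_1,\theta_3$ in place of $t_Y,k_Y$. Therefore
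$\alpha$ and $\beta$ are uniformly bounded, and $\alpha$ is uniformly Lipschitz
in $\tau$.

\textbf{Step 2.} We find a limiting characteristic. Let
$z=\int_{l_0}^Yc\theta_1$ and consider the area $A(s)=\int_Lz\theta_1\,dY$, which
lies in $[0,\kappa h^2]$. Since $z_s=-ca^2$, an integration by parts gives
\[
 A'(s)=-2\int_Lca^2\theta_1\,dY .
\]
So $\int_0^h\alpha^2\,d\tau\to0$ along some sequence $s_n$. By the Lipschitz
bound, $\alpha\to0$ uniformly along this sequence. The second equation in
\eqref{eq:albe} now gives $\beta\to c(v)^{1/4}$ uniformly, and the first gives
$\int_0^\tau\gamma(U)\,d\tau\to0$ for every $\tau$. A subsequence of the
functions $U(s_n,\cdot)$ converges uniformly on $[0,h]$, and the limit takes its
values among the zeros of $\gamma$. These are isolated, so the limit is the
constant $v$, and $\gamma(v)=0$. As $\int_Lc\theta_1$ is conserved,
\begin{equation}\label{eq:mean}
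 \int_0^h\big(c(U)-c(v)\big)\,d\tau=0\qquad\text{for all }s .
\end{equation}

\textbf{Step 3.} In a punctured neighborhood of $v$, either $c-c(v)$ or $\gamma$
has a strict fixed sign. Choose $s=s_n$ such that $U$ stays in this neighborhood
of $v$ and $\beta>0$. In the first case \eqref{eq:mean} forces $U\equiv v$. In
the second case the identity $0=\alpha(l_1)=-\int_L\gamma\beta\theta_1\,dY$ does.
Then $\gamma(U)\equiv0$, so $a\equiv0$ and $\Phi_s\omega$ is a zero of $V$. By
uniqueness, $\omega=\Phi_s\omega$.
\end{proof}

\subsection{Differentiation along the focusing labels}

\begin{theorem}\label{th:once}
Let $Z$ satisfy \textup{(P1)}. Let $Y^-\le Y^+$ be either two constants or, if
$Z$ represents a solution, the functions $Y_{\tau_-}$ and $Y_{\tau_+}$ with
$\tau_-<\tau_+$. Put $I(X)=[Y^-(X),Y^+(X)]$, and let $P$ be the set of labels for
which $t_X$ vanishes at both ends of $I(X)$. Then, for almost every $X\in P$,
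\[
 t_X(X,\cdot)=0\quad\text{and}\quad U(X,\cdot)\text{ is constant on }I(X).
\]
In the second case $P=C_{\tau_-}\cap C_{\tau_+}$, and the constant is a zero of
$\gamma$.
\end{theorem}

\begin{proof}
Restrict $X$ to a bounded interval, and let $L$ contain all the intervals $I(X)$.
Define
\[
 \omega(X)=\big(U(X,Y^-(X)),\ \mathbf 1_{I(X)}t_Y,\ \mathbf 1_{I(X)}U_Y,\ k_Y\big)\in\B,
\]
with the derivatives evaluated at $(X,\cdot)$. The last component is not
truncated.

Let $X\in P$ and $b_0=b(X,Y^-(X))\ne0$. On $I(X)$ the solution of
\eqref{eq:abflow} for $\omega(X)$ is the pair from \eqref{eq:ab} divided by
$b_0$. On either side of $I(X)$ it is constant, with first component zero. Hence
\begin{equation}\label{eq:F0}
 F(\omega(X))=0,\qquad b_0^2\,V(\omega(X))=(0,\mathbf 1_{I(X)}Z_{XY}).
\end{equation}

\textbf{Step 1.} We prove that $\omega$ is differentiable at almost every
$X\in P$, with
\begin{equation}\label{eq:deriv}
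 \omega'(X)=b_0^2\,V(\omega(X))+\psi(X),\qquad
 \psi(X)=(0,0,0,\mathbf 1_{L\setminus I(X)}k_{XY}).
\end{equation}
The map $X\mapsto Z_Y(X,\cdot)\in L^1(L)$ is an indefinite Bochner integral of
$Z_{XY}$, so it has this derivative almost everywhere. The functions $Y^\pm$ are
monotone. Take a density point $X\in P$ at which all three are differentiable,
and let $X'=X+\eps$.

Let $Y^\bullet$ be either of $Y^\pm$. For $\xi\in P$ between $X$ and $X'$ we have
\[
 t_X(\xi,Y^\bullet(X))\le C|Y^\bullet(\xi)-Y^\bullet(X)|=O(\eps),
\]
and the other $\xi$ between $X$ and $X'$ form a set of measure $o(\eps)$. So
$\Delta t=o(\eps)$ on the horizontal segment from $(X,Y^\bullet(X))$ to
$(X',Y^\bullet(X))$. The same holds on the vertical segment from there to
$(X',Y^\bullet(X'))$, because this segment is either trivial or returns to the
original level of $t$. On both segments $\Delta k=O(\eps)$, and the first
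inequality in \eqref{eq:holder} gives $\int|dU|=o(\eps)$.

It follows that the first component of $\omega$ has derivative zero. It also
follows that replacing $I(X')$ by $I(X)$ in the next two components of
$\omega(X')$ changes them by $o(\eps)$ in $L^1$. Together with \eqref{eq:F0},
this gives \eqref{eq:deriv}.

\textbf{Step 2.} We show by induction that $F_n(\omega(X))=0$ for almost every
$X\in P$. For $n=0$ this is \eqref{eq:F0}. Suppose that it holds for
$F_0,\dots,F_n$. By Lemma \ref{lem:pad}, $F_n$ vanishes on the line
$\omega(X)+\R\psi(X)$, so $DF_n(\omega(X))\psi(X)=0$. At a density point of $P$,
the derivative of a function that vanishes there and almost everywhere on $P$ is
zero if it exists. Therefore
\[
 0=\frac d{dX}F_n(\omega(X))=b_0^2\,F_{n+1}(\omega(X))
 \qquad\text{for almost every }X\in P .
\]

\textbf{Step 3.} Replace the last component of $\omega(X)$ by
$\mathbf 1_{I(X)}k_Y$. The new state is null, and by Lemma \ref{lem:pad} all the
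$F_n$ still vanish on it. Lemma \ref{lem:liouville} gives the first assertion. In
the second case $t$ increases across $I(X)$, so $\gamma\beta t_Y=-\alpha_Y=0$
forces $\gamma(U)=0$.
\end{proof}

\section{Consequences in the original variables}\label{sec:back}

\begin{definition}
Consider the closed rectangles in the $(X,Y)$ plane with sides parallel to the
axes, possibly unbounded, that have nonempty interior and on which $U$ equals a
zero of $\gamma$. A maximal such rectangle is called a \emph{plateau}.
\end{definition}

By Lemma \ref{lem:goursat}, two such rectangles that meet lie in a third one. So
each of them lies in a plateau, and the plateaus are disjoint and at most
countable in number. By the same lemma,
\begin{equation}\label{eq:absorb}
 \text{a vertical segment on which $U$ is constant lies in any plateau that it meets.}
\end{equation}

\begin{lemma}\label{lem:plateau}
For all but countably many $\tau$, the point $(X,Y_\tau(X))$ lies in a plateau
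for almost every $X\in C_\tau$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $C_\tau^+$ be the set of labels in $C_\tau$ that belong to
no $C_r$ with $r>\tau$ rational. If $\tau<r<\tau'$, then by Theorem \ref{th:once}
almost every label in $C_\tau\cap C_{\tau'}$ belongs to $C_r$. So any two of the
sets $C_\tau^+$ meet in a null set, and only countably many have positive
measure. Fix $\tau$ such that $C_\tau^+$ is null.

For rational $y<y'$, let $P_{y,y'}$ be the set of $X$ such that $t(X,y)<t(X,y')$
and $U(X,\cdot)$ equals a zero of $\gamma$ on $[y,y']$. By Theorem \ref{th:once},
for almost every $X\in C_\tau$ the function $U(X,\cdot)$ equals a zero of
$\gamma$ on some interval $[Y_\tau(X),Y_r(X)]$ with $r>\tau$. Then $X\in P_{y,y'}$
for some $y,y'$ in this interval. After discarding countably many labels, we may
assume that $X$ is not isolated in $P_{y,y'}$.

\textbf{Step 2.} The set $D=\{Y\in[y,y']\mid t_Y(X,Y)>0\}$ has positive measure.
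Almost everywhere on $D$ we have $U_Y(X,\cdot)=0$ and hence $k_Y(X,\cdot)=0$, so
that $t_Y(X,\cdot)$ is bounded away from zero by (P1). Take $X'\ne X$ in
$P_{y,y'}$ so close to $X$ that $t_Y(X',\cdot)>0$ almost everywhere on $D$. Then
also $k_Y(X',\cdot)=0$ almost everywhere on $D$.

Now exchange $X\leftrightarrow Y$ and $t\leftrightarrow k$, and apply Theorem
\ref{th:once} with the constant end points $X$ and $X'$. It gives a $Y\in D$ such
that $U(\cdot,Y)$ is constant between $X$ and $X'$. By Lemma \ref{lem:goursat},
$(X,Y)$ lies in a plateau. By \eqref{eq:absorb}, so does $(X,Y_\tau(X))$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $c$ be real analytic and nonconstant, with $\kappa^{-1}\le c\le\kappa$, and
let $(u,R,S,\mu,\nu)(t)$ be the orbit under $\bar S_t$ of any element of $\D$.
\begin{enumerate}
\item[(i)] For every $T>0$,
\[
 \Var_{[-T,T]}\E\le C(\kappa)\,E\,\big(1+M_T\sqrt{ET}\big).
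\]
The map $t\mapsto(u,u_t)(t)\in H^1\times L^2$ is continuous at all but countably
many times.
\item[(ii)] There is an at most countable family of sets
\[
 \Pi_j=\{(t,x)\mid x+c_jt\in A_j,\ x-c_jt\in B_j\},\qquad c_j=c(v_j),\quad c'(v_j)=0,
\]
where $A_j,B_j$ are closed intervals, possibly unbounded or reduced to a point,
such that $u=v_j$ on $\Pi_j$. Write $\Pi_j^t$ for the section at time $t$. There
are finite measures $\mu_j,\nu_j$ such that, for all but countably many $t$ and
all Borel sets $D$,
\begin{equation}\label{eq:structure}
 \mus(t)(D)=\sum_j\mu_j\big((D\cap\Pi_j^t)+c_jt\big),\quad
 \nus(t)(D)=\sum_j\nu_j\big((D\cap\Pi_j^t)-c_jt\big).
\end{equation}
\item[(iii)] There are signed Radon measures $m_1,m_2$, carried by
$\bigcup_j\partial\Pi_j$, such that
\[
 (R^2+S^2)_t-(c(R^2-S^2))_x=m_1+m_2,\quad
 \Big(\frac{R^2-S^2}c\Big)_t-(R^2+S^2)_x=\frac{m_1-m_2}c .
\]
\item[(iv)] The set $\T$ is the union of an open set and a countable set.
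\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove (i). Let $-T\le\tau_0<\dots<\tau_n\le T$. By Theorem
\ref{th:once}, for almost every $X$ the indices $i$ with $X\in C_{\tau_i}$ are
consecutive. The sequence $\mathbf 1_{C_{\tau_i}}(X)J_X(X,Y_{\tau_i}(X))$
therefore has variation at most $3\rho_T(X)$. By \eqref{eq:sing}, the variation
of $\mus(t)(\R)$ on $[-T,T]$ is at most $3\int\rho_T$. Since
$\E=E-\mus(\R)-\nus(\R)$, the bound follows from Lemma \ref{lem:rho}. The
continuity then follows from Lemma \ref{lem:cont}.

\textbf{Step 2.} We prove (ii). Let $Q_j=K_j\times L_j$ be the plateaus, with
$U=v_j$ on $Q_j$. On $Q_j$ we have $Z_{XY}=0$. The functions $t_X$, $J_X$ and
$\xi_j=x+c_jt$ depend only on $X$ there, and $x-c_jt$ depends only on $Y$. Hence
$\Pi_j=(t,x)(Q_j)$ has the stated form; it is closed because $(t,x)$ is proper.
Let $K_j^0\subset K_j$ be the set of labels with $t_X=0$ on $Q_j$, and put
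\[
 \mu_j=(\xi_j)_\#(\mathbf 1_{K_j^0}J_X\,dX).
\]
For $X\in K_j$, by \eqref{eq:absorb}, the point $(X,Y_\tau(X))$ lies in $Q_j$ if
and only if $\xi_j(X)-c_j\tau\in\Pi_j^\tau$, and then
$y_\tau(X)=\xi_j(X)-c_j\tau$. So for every $\tau$ the first sum in
\eqref{eq:structure} is the contribution to \eqref{eq:sing} of the labels for
which $(X,Y_\tau(X))$ lies in a plateau. Lemma \ref{lem:plateau} gives
\eqref{eq:structure}.

\textbf{Step 3.} We prove (iii). For $X\in K_j^0$, the line $x+c_jt=\xi_j(X)$
meets $\Pi_j$ in a segment whose ends lie on $\partial\Pi_j$ or at infinity. For
a test function $\phi$, let $[\phi]_{j,X}$ be its increment along this segment.
By \eqref{eq:structure},
\begin{equation}\label{eq:m}
 \iint(\phi_t-c\phi_x)\,d\mus\,dt=\sum_j\int_{K_j^0}[\phi]_{j,X}\,J_X\,dX
 =:\tfrac14\langle m_1,\phi\rangle .
\end{equation}
A segment of positive length contains a point with rational $t$. By Theorem
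\ref{th:once} for pairs of rational times and by \eqref{eq:absorb}, almost every
label has such a segment for at most one $j$. Hence $m_1$ is a measure carried by
$\bigcup_j\partial\Pi_j$, with mass at most $8\int\rho_T$ in $\{|t|\le T\}$.
Dividing the $j$th term of \eqref{eq:m} by $c_j$, we obtain the second of the
identities
\[
 (\mus)_t-(c\mus)_x=-\frac{m_1}4,\qquad
 \Big(\frac{\mus}c\Big)_t-(\mus)_x=-\frac{m_1}{4c}.
\]
The same identities hold for $\nus$ and a measure $m_2$, with the sign of
$\partial_x$ reversed. Inserting them in \eqref{eq:laws} gives (iii).

\textbf{Step 4.} We prove (iv). By Step 2, $\T$ is the union of a countable set,
the sets $\{t\mid\mu_j(B_j+2c_jt)>0\}$, and their analogues for $\nu_j$. If $B_j$
is replaced by its interior, such a set becomes open. This removes only countably
many times, since $\mu_j$ has countably many atoms.
\end{proof}

\section{Examples}\label{sec:ex}

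\subsection{Prescribed times of concentration}

\begin{theorem}\label{th:times}
Let $\T_0\subset[-T,T]$, and assume one of the following.
\begin{enumerate}
\item[(a)] We have $c'(0)\neq0$, and $\T_0$ is countable.
\item[(b)] The speed $c$ is analytic and nonconstant with $c'(0)=0$, and $\T_0$
is the union of an open set and a countable set.
\end{enumerate}
Then there is a solution with $\T\cap[-T,T]=\T_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $0\le\ell\le T$, with $\ell=0$ in case (a). Put $c_0=c(0)$
and consider the data
\[
 u=0,\qquad R=S=\eps\,\mathbf 1_{\{2c_0\ell<|x|<2c_0\ell+1\}},\qquad
 \mus=\eps^2\delta_0,\qquad\nus=0,
\]
which have energy $2\eps^2$. We claim that $\T\cap[-2T,2T]=[-\ell,\ell]$ for
small $\eps>0$. Let $K$ be the interval of labels of the Dirac mass. By Lemma
\ref{lem:ode}(ii), almost every other characteristic of either family stays
unfocused for $|t|\le2T$.

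In case (a), $U$ is small by \eqref{eq:holder}, so $\gamma(U)$ has a strict fixed
sign. By Lemma \ref{lem:ode}(i) and \eqref{eq:albe}, $\alpha$ is strictly
monotone in time for $X\in K$, and the claim follows.

In case (b), let $Q$ be the rectangle spanned by the part of the initial curve
over $|x|\le2c_0\ell$; it is a horizontal segment if $\ell=0$. By uniqueness,
$U=0$ and $Z_{XY}=0$ on $Q$. So the labels in $K$ focus at all times in
$[-\ell,\ell]$. Let $Y$ decrease to the ordinate of the top side of $Q$. The
horizontal line at height $Y$ meets the initial curve near the upper left corner
of $Q$, at a point where $U_Y=\eps t_Y$ is bounded away from zero. Between this
point and $K\times\{Y\}$ the function $\gamma(U)$ tends to zero uniformly. By
\eqref{eq:sys}, $U_Y\neq0$ just above $Q$ for $X\in K$. The same is true just
below $Q$. By Theorem \ref{th:once}, $K\cap C_\tau$ is null for $|\tau|>\ell$.

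\textbf{Step 2.} Write $\T_0$ as a countable union of intervals
$[\tau_j-\ell_j,\tau_j+\ell_j]$, with $\ell_j=0$ in case (a). Take the solutions
of Step 1 with $\eps_j\le2^{-j}$ and shift them in time by $\tau_j$. For
$|t|\le T$ each has bounded support, and we translate them in space so that these
supports are far apart. Their sum at $t=0$ belongs to $\D$. By finite speed of
propagation (\cite[Theorem 7.11]{HR}, whose proof also identifies the measures),
its orbit is the sum of the orbits for $|t|\le T$.
\end{proof}

\subsection{Refocusing for a smooth wave speed}
We first construct a wave that opens a Dirac mass and closes it again. The idea
is to choose $c$ by feedback, so that a pencil of characteristics joins a
traveling wave, and then to reflect the picture. We use the flow of Definition
\ref{def:flow}, which does not require analyticity.

\begin{lemma}\label{lem:block}
There are constants $C_0,C_1,\dots$ with the following property. For each
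$\delta\in(0,1]$ there are a function $f\in C^\infty(\R)$, supported in $[0,4]$
and with $\|f\|_{C^n}\le C_n$, and a function $W$ on an interval $L$ with
$C_0^{-1}\le W\le C_0$ and $\int_LW=4$. For $\gamma=-\delta f$, the orbit of
$(0,1,W,W^2)$ exists for $0\le s\le1/(C_0\delta)$. Along it $0\le U\le4$, and $a$
vanishes exactly at the two ends of $L$.
\end{lemma}

\begin{proof}
All bounds below are uniform in $\delta$. In this proof we rescale $a$ and $b$,
and look for $Z$ with $Z_X=(\delta a^2,ab,b^2/\delta)$ and $Z_Y=(p^2,pq,q^2)$.
The system \eqref{eq:sys} holds if
\begin{equation}\label{eq:scaled}
 a_Y=np,\quad b_Y=\delta nq,\quad p_X=\delta na,\quad q_X=nb,\qquad
 n=f(U)(bp+\delta aq).
\end{equation}
Where $p,q>0$ we can use $X$ and $v=U$ as coordinates. With $r=p/q$ we get
\begin{equation}\label{eq:hodo}
 a_v=f\,(br+\delta a),\quad b_v=\delta f\,\Big(b+\frac{\delta a}r\Big),\quad
 ab\,r_v+r_X=f\,(\delta^2a^2-b^2r^2),
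\end{equation}
where $f=f(v)$. Conversely, take a solution of \eqref{eq:hodo} with $r>0$ and a
function $U$ with $U_X=(ab)(X,U)$ and $U_Y>0$. Then $p=(rU_Y)^{1/2}$ and
$q=(U_Y/r)^{1/2}$ give a solution of \eqref{eq:scaled}. For $w=a/b$,
\eqref{eq:hodo} implies
\begin{equation}\label{eq:w}
 w_v=f\,(r-\delta^2w^2/r).
\end{equation}

\textbf{Step 1.} Fix a smooth $f_0$ that vanishes for $v\le0$ and is positive for
$v>0$. Solve the semilinear Goursat problem \eqref{eq:scaled} with $f=f_0$,
$U=\int_0^Ypq$, $(a,b)=(0,1)$ on $Y=0$, and $p=q=1$ on $X=0$. For some $X_0>0$
the solution exists for $|X|\le X_0$ and $0\le Y\le2$. It is smooth in
$(X,Y,\delta)$ up to $\delta=0$, and it satisfies $p,q,b>0$, $U(X,2)>1$, and
$a>0$ for $Y>0$. It gives a solution of \eqref{eq:hodo} for $0\le v\le1$, with
$r(0,1)=1$. We modify the values at $v=1$ for $|X|>X_0/2$ so that they become
smooth, positive and periodic in $X$.

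\textbf{Step 2.} For $v\ge1$ and positive $a,b,r$, the system \eqref{eq:hodo} is
a diagonal quasilinear hyperbolic system with time variable $v$. Given $M_0$, the
classical local theory \cite{Kato,Maj} provides $\eta\in(0,1/4)$ with the
following property. For every continuous $f$ on $[1,1+3\eta]$ with $|f|\le M_0$,
there is a unique solution on this interval with the above data. It is bounded
away from zero, and it and all its $X$-derivatives are bounded and Lipschitz in
$v$, uniformly in $f$. By uniqueness and compactness they depend continuously on
$f$. Define $\chi(v)$, $\bar r(v)$ and $\Psi[f](v)$ by
\begin{gather*}
 \chi'=\frac1{ab},\quad\chi(1)=0,\qquad
 \bar r'=f\,\Big(\delta^2w-\frac{\bar r^2}w\Big),\quad\bar r(1)=2,\\
 \Psi[f]=\frac{w_X}{ab\,(\bar r-r)\,(1+\delta^2w^2/(r\bar r))},
\end{gather*}
where $a,b,r,w,w_X$ are evaluated at $(\chi(v),v)$.

The value $\Psi[f](1)$ does not depend on $f$; let $M_1$ bound its modulus. Take
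$M_0=M_1+1+\max_{[1,2]}f_0$, and then $\eta$ so small that $\bar r-r\ge1/2$,
$\chi\le X_0/2$ and $|\Psi[f]|\le M_1+1$. Choose smooth $\phi_0,\phi_1$ with
values in $[0,1]$ such that $\phi_0=1$ near $1$, $\phi_0=0$ for $v\ge1+\eta$,
$\phi_1\in C_c^\infty(1,1+3\eta)$, and $\phi_1=1$ on $H=[1+\eta,1+2\eta]$. The
map $f\mapsto\phi_0f_0+\phi_1\Psi[f]$ sends the ball $\{|f|\le M_0\}$
continuously into a uniformly Lipschitz subset of itself. By Schauder's theorem
it has a fixed point $f$.

A $C^n$ bound on $f$ gives, through the equations, a $C^{n+1}$ bound on
$\Psi[f]$. So $f$ is smooth, with uniform bounds. We extend it by $f_0$ for
$v\le1$, by zero up to $v=2$, and then by $f(4-v)=-f(v)$.

Solve $U_X=(ab)(X,U)$ with $U(0,Y)=Y$, so that $U(\chi(v),1)=v$. This gives a
solution $Z^1$ of \eqref{eq:sys} on $\chi(H)\times[0,1]$. On its bottom side
$U=t_X=0$ and $k_X=1/\delta$. Elsewhere $t_X>0$.

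\textbf{Step 3.} Let $\bar w(v)=w(\chi(v),v)$ on $H$. There $f=\Psi[f]$, so
\eqref{eq:w} yields
\[
 \bar w'=f\,(\bar r-\delta^2\bar w^2/\bar r),\qquad
 \bar r'=f\,(\delta^2\bar w-\bar r^2/\bar w).
\]
Continue $(\bar w,\bar r)$ by these equations to $[1+\eta,3-\eta]$. For small
$\eta$ the solution stays in a fixed compact subset of $(0,\infty)^2$, and it is
even about $v=2$. Let $\bar b'=\delta f\bar b\,(1+\delta\bar w/\bar r)$,
$\bar b(2)=1$, and $\bar a=\bar w\bar b$. Then $(\bar a,\bar b,\bar r)$ is a
solution of \eqref{eq:hodo} that does not depend on $X$. It gives a solution
$Z^2$ of \eqref{eq:sys} with $Z^2(0,0)=(0,2,0)$ and $U=g(X+Y)$, where
$g'=(\bar a\bar b)(g)$. We restrict $Z^2$ to the rectangle centered at the origin
on whose bottom side $U$ runs through $H$.

On this side, and on the top side of $Z^1$, we have $dt/dU=\delta\bar w(U)$ and
$dk/dU=1/(\delta\bar w(U))$. After relabeling $X$ and translating $Y$, $t$ and
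$k$, we can therefore attach $Z^1$ below $Z^2$. The reflection
\[
 (X,Y,t,U,k)\mapsto(-X,-Y,-t,4-U,-k)
\]
preserves \eqref{eq:sys} and $Z^2$. We attach the reflection of $Z^1$ above
$Z^2$.

In the resulting solution, $U$ increases from $0$ to $4$ on each vertical line,
and $t_X$ vanishes exactly on the bottom and top sides. Parametrize the left side
by $t$, and the bottom side by the increment $s$ of $k$, which reaches
$\meas\chi(H)/\delta$. Then $s\mapsto(0,Z_Y(s,\cdot))$ is an orbit of $V$. On the
left side $W=U_Y/t_Y$ equals $1/r$ or $1/\bar r$, so it has the required bounds.
\end{proof}

\begin{theorem}\label{th:smooth}
Let $\Sigma\subset[0,1]$ be compact and nowhere dense, possibly of positive
measure. There are a speed $c\in C^\infty(\R)$ satisfying \eqref{eq:c} and a
solution such that, at every $t\in\Sigma$, the measure $\mu(t)$ has an atom and
both $\E$ and $t\mapsto(u,u_t)(t)\in H^1\times L^2$ are discontinuous.
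\end{theorem}

\begin{proof}
\textbf{Step 1.} We may assume that $0,1\in\Sigma$. Let $G_1,G_2,\dots$ be the
components of $[0,1]\setminus\Sigma$. The flow is invariant under the dilation of
$s$, $Y$ and $U$ by a factor $\lambda$, if $\gamma$ is replaced by
$\lambda^{-1}\gamma(\cdot/\lambda)$. Dilate and translate the orbit of Lemma
\ref{lem:block} so that $L=\overline{G_j}$. The factor $\lambda$ is comparable to
$\meas G_j$, uniformly in $\delta$. For $\delta=\delta_j$ small enough we obtain
functions $W_j$ and $\gamma_j$ such that $\|\gamma_j\|_{C^j}\le2^{-j}$ and the
orbit exists for $0\le s\le1$.

Let $W=W_j$ on $G_j$ and $W=0$ on $\Sigma$, and put $U_0(Y)=\int_0^YW$. Translate
$\gamma_j$ so that it is supported in $U_0(\overline{G_j})$. These intervals have
disjoint interiors. Set $\gamma=\sum_j\gamma_j\in C_c^\infty(\R)$ and
$c(u)=\exp(4\int_0^u\gamma)$.

\textbf{Step 2.} Consider the orbits of $(0,1,W,W^2)$ on $L=[0,1]$, for $\gamma$
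and for its partial sums $\gamma^N$. They exist on a common interval $[0,s_0]$,
which we shorten so that $s_0b^2\le1$. Suppose that $a(s,y)=0$ for some $y$ and
all $s\le s_0$. Then $U(s,y)$ is constant, and the restriction of the orbit to
any interval $[y,y']$ solves $\omega_s=b(s,y)^2V(\omega)$.

For $\gamma^N$ we use this observation from left to right. On each of
$G_1,\dots,G_N$ the restriction is the orbit of Step 1, at the time
$\int_0^sb^2\le1$, so $a$ vanishes again at the right end. On the intervals in
between, $\gamma^N(U_0)=0$, so the restriction is stationary and $a=0$. Thus
$a=0$ on $[0,s_0]\times\Sigma$. Since $\gamma^N\to\gamma$ in $C^1$, the same is
true for $\gamma$. The observation now shows that, for $\gamma$, we have $a\ne0$
on each $[0,s_0]\times G_j$.

\textbf{Step 3.} The function $Z(X,Y)=(0,0,X)+\int_0^Y\theta(X,\cdot)$ satisfies
(P1) on $[0,s_0]\times[0,1]$. By (P4) it is part of a solution. For $Y\in\Sigma$
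we have $t_X=a^2=0$ and $t(X,Y)=Y$. So for $\tau\in\Sigma$ all labels in
$[0,s_0]$ focus, and $\mu(\tau)$ has an atom.

For $\tau\in[0,1]\setminus\Sigma$ these labels satisfy
$0<|a|\le C\dist(\tau,\Sigma)$, by \eqref{eq:albe}. If $\tau$ is close to
$\Sigma$, then by (P1) and (P3) they carry absolutely continuous energy that is
bounded away from zero, on an interval of length $O(\dist(\tau,\Sigma)^2)$. Every
point of $\Sigma$ is a limit of such times. Along them $R(\tau)^2$ is not
uniformly integrable, so $R(\tau)$ does not converge in $L^2$. Lemma
\ref{lem:cont} gives the assertion about $\E$.
\end{proof}

\end{document}
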